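# A short proof of the rigidity of weighted Einstein manifolds with weighted harmonic Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and Mojón-Álvarez classified the weighted Einstein smooth metric measure spaces with weighted harmonic Weyl tensor, both locally and in the complete case. We give a short, self-contained proof of both classifications. It rests on a conservation law: $(\tau-2n(n-1)\lambda)e^{-2f}$ is constant on the whole manifold. If the constant vanishes, the metric is Einstein. Otherwise $v^{1-2m}$ is an affine function of $v=e^{-f/m}$, which forces $m=\frac12$ and yields the exceptional family.

## 1. Introduction

Throughout, $(M^n,g)$ is a connected Riemannian manifold with $n\ge3$, $f$ is a non-constant smooth function, $m>0$, and $\mu\in\mathbb R$. We write $R,\rho,\tau$ for the curvature tensor, Ricci tensor and scalar curvature. The sign of $R$ is such that $R(X,Y,X,Y)$ is the sectional curvature for orthonormal $X,Y$. Following Case [5], in the normalization of [2], put

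$$\rho_f^m=\rho+\operatorname{Hes}f-\tfrac1m\,df\otimes df,\qquad \tau_f^m=\tau+2\Delta f-\tfrac{m+1}{m}|\nabla f|^2+m(m-1)\mu e^{2f/m},$$

$$J=\frac{\tau_f^m}{2(n+m-1)},\qquad P=\frac{\rho_f^m-Jg}{n+m-2}.$$

The *weighted Weyl tensor* $W$ is $R$ minus the Kulkarni–Nomizu product of $P$ and $g$. Its weighted divergence is $\delta_fW=\delta W-\iota_{\nabla f}W$, where the divergence $\delta$ and the insertion $\iota$ act on the first slot. The space is *weighted Einstein* if $P=\lambda g$ for a constant $\lambda$. We always write

$$v=e^{-f/m},\qquad k=2\lambda .$$

**Theorem 1.** *Suppose $P=\lambda g$ and $\delta_fW=0$. Every regular point of $f$ has a neighbourhood isometric to a warped product $(I\times N,\ dt^2+\varphi(t)^2g_N)$, with $N$ Einstein and $f=f(t)$. Moreover,*

$$\tau=2n(n-1)\lambda+c\,e^{2f}\quad\text{on }M$$

*for a constant $c$, and the following hold.*

1. *If $c=0$, then $\rho=2(n-1)\lambda g$ on all of $M$.*
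2. *If $c\neq0$, then $m=\frac12$, $\lambda=\mu=0$, and $f$ has no critical points. In the warped products above, $N$ is Ricci flat and, after translating $t$ so that $I\subset(0,\infty)$,*
$$\varphi=A(Bt)^{1/(n-1)},\qquad f=-\log(Bt),\qquad A,B>0 .$$

**Theorem 2.** *Suppose in addition that $g$ is complete. Up to isometry, $(M,g,v)$ is one of the following, where $r$ is the distance from a point.*

| | $(M,g)$ | $v$ | $\mu$, if $m\ne1$ |
|---|---|---|---|
| (i) $k>0$ | sphere of curvature $k$ | $A+B\cos(\sqrt k\,r)$, $\ A>\lvert B\rvert>0$ | $k(B^2-A^2)$ |
| (ii) $k=0$ | Euclidean space | $A+Br^2$, $\ A,B>0$ | $-4AB$ |
| (iii) $k<0$ | hyperbolic space of curvature $k$ | $A+B\cosh(\sqrt{-k}\,r)$, $\ B>0$, $A>-B$ | $k(B^2-A^2)$ |
| (iv) $k<0$ | $(\mathbb R\times N,\ dt^2+e^{2\sqrt{-k}\,t}g_N)$, $N$ complete and Ricci flat | $A+e^{\sqrt{-k}\,t}$, $\ A\ge0$ | $-kA^2$ |

For $m=1$ the parameter $\mu$ does not enter the hypotheses.

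### Previous work

The two classifications are due to Brozos-Vázquez and Mojón-Álvarez [2, Theorems 1.3 and 1.5]. Rows (i)–(iii) are their weighted space forms. Row (iv) is their family (3.b), with their constants $(A,B,C)$ normalized to $(1,A+1,1)$. The classification is also presented in the thesis [8], and the same complete spaces arise in [3]. I know of no proof other than that of [2]; numbering and comparisons refer to its arXiv version.

That proof first splits the metric locally, using theorems on twisted and warped products. It then derives an overdetermined system of three ODEs and factors a fourth equation. The resulting non-Einstein candidate is analysed in three cases according to the value of $m$. The global theorem needs four further ingredients:

- real analyticity of $g$ and $f$, obtained from elliptic regularity in harmonic coordinates;
- the explicit solution of the ODEs in the Einstein case;
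- a curvature blow-up argument;
- the Wu–Ye theorem [12] on the generalized Obata equation.

### What is new

The contribution is the proof. Its new steps are the global conservation law (7) and the use of identity (11) to determine the exceptional parameters.

The conservation law separates the two cases on all of $M$ at once, so analyticity is not needed. Identity (11) replaces the ODE system and its case analysis. In the exceptional case it leads to a positive function with unit gradient on $M$, which excludes completeness immediately. None of the four ingredients listed above is used.

The other steps have known sources, and all are proved here. The constancy of the scale $\kappa$ is due to Case [4, 5]. For $\kappa=0$, equation (4) is a quasi-Einstein identity of Case, Shu and Wei [6]. For constant $\kappa$, equation (5) is equivalent to [2, Lemma 3.4], and (8) is implicit in the proof of [2, Lemma 3.5]. The flow and geodesic arguments follow the classical methods of Brinkmann [1], Obata [9] and Tashiro [11].

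### Standard facts used

For a one-form $\alpha$ and a symmetric two-tensor $T$, set

$$(\alpha\wedge T)(X,Y,Z)=\alpha(Y)T(X,Z)-\alpha(Z)T(X,Y),$$
$$DT(X,Y,Z)=(\nabla_YT)(X,Z)-(\nabla_ZT)(X,Y).$$

The Bianchi and Ricci identities read

$$\delta R=D\rho,\qquad \delta\rho=\tfrac12d\tau,\qquad D\operatorname{Hes}v=-\iota_{\nabla v}R .$$

For $g=dt^2+\varphi(t)^2g_N$, on vectors tangent to $N$ one has [10, Chapter 7]

$$\rho=\rho_N-\big(\varphi\varphi''+(n-2)\varphi'^2\big)g_N. \tag{1}$$

For Theorem 2 we also use the Gauss lemma, the Hopf–Rinow theorem, and two further textbook facts [7]. A complete manifold with $\rho=(n-1)kg$ and $k>0$ has diameter at most $\pi/\sqrt k$ (Myers). A complete manifold of constant curvature $k$ has the simply connected model of curvature $k$ as a Riemannian covering.

## 2. The conservation law

Assume $P=\lambda g$. We measure the failure of $g$ to be Einstein by

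$$E=\rho-(n-1)kg,\qquad \varepsilon=\operatorname{tr}E=\tau-n(n-1)k .$$

Since $W(X,Y,Z,U)=R(X,Y,Z,U)-k\big(g(X,Z)g(Y,U)-g(X,U)g(Y,Z)\big)$, the Ricci contraction of $W$ is $E$, and

$$\delta W=DE,\qquad \delta E=\tfrac12d\varepsilon,\qquad \iota_{\nabla v}W=\iota_{\nabla v}R-k\,dv\wedge g .$$

**The equations in terms of $v$.** Define functions $\kappa$ and $h$ by

$$J=(n+m)\lambda-\frac{m\kappa}{v},\qquad h=\kappa-kv.$$

Substituting $f=-m\log v$ in the definitions gives

$$\rho_f^m=\rho-\frac mv\operatorname{Hes}v,\qquad \tau_f^m=\tau-\frac{2m\Delta v}{v}+m(m-1)\frac{\mu-|\nabla v|^2}{v^2}.$$

The equation $P=\lambda g$ says that $\rho_f^m=\big((n-1)k-mh/v\big)g$, that is,

$$vE=m(\operatorname{Hes}v-hg). \tag{2}$$

Its trace is $m\Delta v/v=\varepsilon+mn(\kappa/v-k)$. So $2(n+m-1)J=\tau_f^m$ becomes

$$(n+m-1)\Big((n+m)k-\frac{2m\kappa}v\Big)=n(n+2m-1)k-\frac{2mn\kappa}v-\varepsilon+m(m-1)\frac{\mu-|\nabla v|^2}{v^2},$$

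which simplifies to

$$v^2\varepsilon=m(m-1)\big(\mu+2\kappa v-kv^2-|\nabla v|^2\big). \tag{3}$$

**Differentiating each equation once.** By (2), $d|\nabla v|^2=2h\,dv+\frac{2v}{m}E(\nabla v,\cdot)$. Differentiating (3) and dividing by $2v$ therefore gives

$$\tfrac v2\,d\varepsilon+\varepsilon\,dv+(m-1)E(\nabla v,\cdot)=m(m-1)\,d\kappa. \tag{4}$$

Applying $D$ to (2) gives $v\,DE+dv\wedge E=-m\,\iota_{\nabla v}W-m\,d\kappa\wedge g$. Since $\nabla f=-m\nabla v/v$, this says

$$v\,\delta_fW=v\,DE+m\,\iota_{\nabla v}W=-dv\wedge E-m\,d\kappa\wedge g. \tag{5}$$

Trace the second equality in (5) over the first and third slots:

$$\tfrac v2\,d\varepsilon+mE(\nabla v,\cdot)=-\varepsilon\,dv+E(\nabla v,\cdot)-m(n-1)\,d\kappa .$$

Thus the left side of (4) also equals $-m(n-1)\,d\kappa$. Hence $m(n+m-2)\,d\kappa=0$, and **$\kappa$ is constant**.

**Using harmonicity.** From now on assume also that $\delta_fW=0$. By (5), this means

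$$dv\wedge E=0. \tag{6}$$

The trace of (6) is $E(\nabla v,\cdot)=\varepsilon\,dv$. So (4) reduces to $v\,d\varepsilon+2m\varepsilon\,dv=0$. This holds at every point of $M$, including the critical points of $v$. As $M$ is connected,

$$\boxed{\ \varepsilon=c\,v^{-2m}=c\,e^{2f}\quad\text{for a constant }c.\ } \tag{7}$$

## 3. Proof of Theorem 1

Let $\Omega=\{dv\ne0\}$, a non-empty open set. On $\Omega$ put $w=|\nabla v|$, $\nu=\nabla v/w$ and $\theta=dv/w$. Evaluating (6) with $Y=\nu$ and $Z\perp\nu$ gives $E(\cdot,Z)=0$. Hence

$$E=\varepsilon\,\theta\otimes\theta\quad\text{on }\Omega. \tag{8}$$

For $X\perp\nu$, equation (2) now gives $\nabla_X\nabla v=hX$. Therefore

$$X(w)=0,\qquad \nabla_X\nu=\frac hw\,X .$$

**The warped product.** Let $N$ be a connected open part of a level set of $v$ in $\Omega$. Suppose the flow of $\nu$ identifies $I\times N$ with an open subset of $\Omega$, so that $\nu=\partial_t$. Every regular point has a neighbourhood of this kind.

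Since $dw$ is a multiple of $dv$, the form $\theta$ is closed. As $\theta(\nu)=1$, it is invariant under the flow, and so $\theta=dt$. Thus $v=v(t)$, $w=v'$, and $g=dt^2+g_t$ for metrics $g_t$ on $N$. The formula for $\nabla_X\nu$ says $\partial_tg_t=2(h/v')g_t$. Integrating this, and then using (1) and (8), we obtain

$$g=dt^2+\varphi(t)^2g_N,\qquad \frac{\varphi'}{\varphi}=\frac h{v'},\qquad \rho_N=\big(\varphi\varphi''+(n-2)\varphi'^2+(n-1)k\varphi^2\big)g_N. \tag{9}$$

Fixing one value of $t$ shows that $N$ is Einstein.

**The case $c=0$.** By (8), $E=0$ on $\Omega$, and hence on its closure. Outside the closure $v$ is locally constant, so (2) makes $E$ a multiple of $g$ there. Its trace is zero, so $E=0$ on all of $M$.

**The case $c\ne0$.** Evaluate $\delta E=\frac12d\varepsilon$ on $\nu$. By (8) this gives

$$\nu(\varepsilon)+\varepsilon\operatorname{div}\nu=\tfrac12\nu(\varepsilon).$$

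Here $\operatorname{div}\nu=(n-1)h/w$, and $\nu(\varepsilon)=-2m\varepsilon w/v$ by (7). Since $\varepsilon\ne0$, we get

$$m\,w^2=(n-1)\,v(\kappa-kv)\quad\text{on }\Omega. \tag{10}$$

Differentiate (10) along $\nu$. We have $\nu(v)=w$ and, by (2), $\nu(w)=\operatorname{Hes}v(\nu,\nu)=h+v\varepsilon/m$. After dividing by $w$, the result is

$$2c\,v^{1-2m}=(n-1-2m)\kappa-2(n-1-m)k\,v\quad\text{on }\Omega. \tag{11}$$

The values of $v$ on $\Omega$ contain an interval. A power $v^{1-2m}$ with $m>0$ is affine on an interval only if $m=\frac12$. So $m=\frac12$, and comparing coefficients in (11) gives $k=0$ and $2c=(n-2)\kappa$.

Now (10) reads $w^2=2(n-1)\kappa v$, so $\kappa>0$. Substituting into (3) gives $cv=cv-\mu/4$, so $\mu=0$. By continuity, $|\nabla v|^2=2(n-1)\kappa v>0$ also holds on the closure of $\Omega$. Thus $\Omega$ is closed as well as open, and $\Omega=M$.

Put $B=\sqrt{(n-1)\kappa/2}$ and $t=\sqrt v/B$. Then

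$$t>0\quad\text{and}\quad\nabla t=\nu\quad\text{on all of }M. \tag{12}$$

Up to a translation, $t$ is therefore the coordinate in (9). We have $f=-\frac12\log v=-\log(Bt)$ and

$$\frac{\varphi'}{\varphi}=\frac{\kappa}{2B^2t}=\frac1{(n-1)t}.$$

Hence $\varphi=A(Bt)^{1/(n-1)}$ with $A>0$. This function satisfies $\varphi\varphi''+(n-2)\varphi'^2=0$, so $\rho_N=0$ by (9). ∎

## 4. Proof of Theorem 2

On a complete manifold, a unit vector field has a complete flow. If $c\ne0$, then by (12) the positive function $t$ would decrease at unit rate for all time along the flow of $-\nu$, which is impossible. So $c=0$ and $E=0$. Equations (2) and (3) become

$$\operatorname{Hes}v=(\kappa-kv)g,\qquad\text{and, if }m\ne1,\quad \mu=|\nabla v|^2+kv^2-2\kappa v. \tag{13}$$

**Case 1: $v$ has no critical point.** Let $V:\mathbb R\to(0,\infty)$ be the restriction of $v$ to an integral curve of $\nu$. Then $V'=w>0$ and $V''=\operatorname{Hes}v(\nu,\nu)=\kappa-kV$. So $y=V'$ is a positive solution of $y''=-ky$ on $\mathbb R$. It is integrable at $-\infty$ because $V>0$.

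For $k>0$ there is no positive solution, and for $k=0$ the positive solutions are constant. Hence $k=-a^2$ with $a>0$, and integrability makes $y$ a multiple of $e^{at}$. Thus

$$V=A+be^{at},\qquad A=\kappa/k,\quad b>0.$$

Letting $t\to-\infty$ shows that $A\ge0$.

Every integral curve therefore crosses $N=\{v=A+1\}$ exactly once, and does so transversally. So the flow is a diffeomorphism $\mathbb R\times N\to M$, under which $v=A+e^{at}$. The hypersurface $N$ is connected because $M$ is, and complete because it is closed in $M$. With $g_N$ the induced metric, (9) gives $\varphi=e^{at}$ and $\rho_N=0$. If $m\ne1$, (13) gives $\mu=-kA^2$. This is (iv).

**Case 2: $v$ has a critical point $p$.** Let $s$ solve $s''=-ks$ with $s(0)=0$ and $s'(0)=1$. Put $L=\pi/\sqrt k$ if $k>0$ and $L=\infty$ otherwise, so that $s>0$ on $(0,L)$.

Along any unit-speed geodesic $\gamma(r)$ from $p$, the function $V=v\circ\gamma$ solves

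$$V''=\kappa-kV,\qquad V(0)=v(p),\qquad V'(0)=0 .$$

So $V$ does not depend on $\gamma$, and $V'=bs$ with $b=h(p)$. Here $b\ne0$, because $\exp_p$ is onto and $v$ is not constant. By (13), the field $\nabla v-V'\gamma'$ is parallel along $\gamma$. It vanishes at $p$, so

$$\nabla v=bs\,\gamma'\quad\text{along }\gamma.$$

Differentiate this identity through a family of unit-speed geodesics from $p$, with variation field $Y$. Since $\nabla_Y\nabla v=V''Y=bs'Y$, we get $s'Y=sY'$. Thus $Y/s$ is parallel on $(0,L)$, and $|Y|=s\,|Y'(0)|$. By the Gauss lemma,

$$\exp_p^*g=dr^2+s(r)^2g_{S^{n-1}}\qquad(0<r<L),$$

a metric of constant curvature $k$. The image of $\{0<r<L\}$ is dense in $M$, by Hopf–Rinow and, if $k>0$, Myers. So $M$ has constant curvature $k$.

Let $\Pi$ be a Riemannian covering of $M$ by the simply connected model, and choose $o$ with $\Pi(o)=p$. Geodesics from $o$ project to geodesics from $p$, so

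$$v(\Pi(x))=V(\operatorname{dist}(o,x)).$$

Since $V$ is strictly monotone up to $L$, the only point over $p$ is $o$. The covering has one sheet and is an isometry.

Integrating $V'=bs$ gives the formulas for $v$ in (i)–(iii), with $B\ne0$. The stated inequalities on $A$ and $B$ then express $v>0$. The equation for $V$ gives $\kappa=kA$ if $k\neq0$, and $\kappa=2B$ if $k=0$. Finally, if $m\ne1$, evaluating (13) at $p$ gives $\mu=kv(p)^2-2\kappa v(p)$. This equals $k(B^2-A^2)$ for $k\ne0$ and $-4AB$ for $k=0$. ∎
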